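\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\begin{document}

\title{\bf Sharp conditions for truncated long-range percolation of words\\ on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Open each vertical nearest-neighbor edge of $\Z^2$ with probability $\eps>0$ and each horizontal edge of length $i$ with probability $p_i$, and write on each site the letter 1 or 0 with probabilities $p$ and $1-p$, all independently. We prove that the probability that all infinite binary words are seen from the origin, using only edges of length at most $K$, tends to one as $K\to\infty$ if and only if $\sum_i p_i=\infty$. This removes the regularity assumptions of Gomes, Lima and Silva. We also find the threshold for each fixed $K$: all words are seen from the origin with positive probability as soon as both letters are supercritical. This proves a conjecture of the same authors, away from the critical point.
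\end{abstract}

\section{Introduction}

Let $\mathcal G$ be the graph on $\Z^2$ in which each site is joined to its two vertical nearest neighbors and to every other site of its row. Fix $\eps\in(0,1]$ and a sequence $(p_i)_{i\ge1}$ in $[0,1]$. The edges are open independently, a vertical one with probability $\eps$ and a horizontal one of length $i$ with probability $p_i$. The \textbf{$K$-truncated model} is obtained by closing all edges longer than $K$.

Independently of the edges and of each other, the sites $x$ receive letters $\eta(x)$, equal to 1 with probability $p\in(0,1)$ and to 0 otherwise. We denote by $\PP^K_{p,\eps}$ the joint law of the letters and the truncated edge configuration, and we put
$$q=\min\{p,1-p\}.$$

\subsection{Background and motivation}

If $\sum_ip_i=\infty$, the origin has infinitely many open edges. The truncation question asks whether an infinite cluster survives in some $K$-truncated model. Sidoravicius, Surgailis and Vares \cite{SSV} proved this when $p_i\ge(i\log i)^{-1}$ for large $i$. Other regular sequences were treated in \cite{MSV}, sequences with $\limsup p_i>0$ in \cite{FLS}, and reflection-symmetric models in dimension $d\ge3$ by B\"aumler \cite{B}. The question was recently settled in all dimensions $d\ge2$ by Hartarsky, Severo and Teixeira \cite[Theorem 1.6]{HST}. Their theorem is about bond percolation. To read words one must also cope with sites that carry the wrong letter, and must do so for uncountably many words at once.

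\subsection{Percolation of words}

A \textbf{word} is an element $\xi=(\xi_1,\xi_2,\dots)$ of $\Xi=\{0,1\}^{\N}$. It is \textbf{seen from} $v$ if some self-avoiding path $v=v_0,v_1,\dots$ of open edges satisfies $\eta(v_n)=\xi_n$ for all $n\ge1$. Let $W_v$ be the set of words seen from $v$.

The problem goes back to Benjamini and Kesten \cite{BK}. It is known that all words are seen, throughout the interval of $p$ in which both letters are supercritical, on the close-packed square lattice \cite{KSZ} and on $\Z^d$ for $d\ge3$ \cite{NTT}. De Carvalho and Gomes \cite{CG} obtained a criterion of the same kind for a one-dimensional model with growing ranges.

The truncation question for words was studied by Gomes, Lima and Silva. In dimension $d\ge3$ they showed that $\sum_ip_i=\infty$ is sufficient \cite{GLS1}. For the planar model above, their paper \cite{GLS2} is the closest to ours. Its main theorem gives $\PP^K_{p,\eps}(W_0=\Xi)>0$ for large $K$ when $p_i\ge(i\log i)^{-1}$ for large $i$. It also treats certain other monotone lower bounds on $p_i$, and obtains a probability close to one when $\limsup p_i>0$. The case of a general divergent series is left open there.

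\subsection{Results}

Our first result settles this case.

\begin{theorem}\label{t:main}
Let $\eps\in(0,1]$. If $\sum_ip_i=\infty$, then for every $p\in(0,1)$,
$$\lim_{K\to\infty}\PP^K_{p,\eps}(W_0=\Xi)=1.$$
If $\sum_ip_i<\infty$, the limit is smaller than $1$ for every $p$, and it is $0$ for small $p$.
\end{theorem}

This contains the three theorems of \cite{GLS2}, and it applies to irregular sequences such as $p_{2^j}=1/j$ with all other terms zero.

We deduce Theorem \ref{t:main} from a result that holds for every sequence and every $K$. In the $K$-truncated model, retain each site independently with probability $s$. Let $s_c(K)$ be the infimum of those $s$ for which, with positive probability, there is an infinite path of open edges and retained sites. If there is no such $s$, put $s_c(K)=1$. Thus $q>s_c(K)$ says that both letters are supercritical.

\begin{theorem}\label{t:threshold}
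Let $K\in\N$. If $q>s_c(K)$, then $\PP^K_{p,\eps}(W_0=\Xi)>0$, even if the paths are confined to the half-plane $\Z\times\Z_+$. If $q<s_c(K)$, then $\PP^K_{p,\eps}(W_0=\Xi)=0$.
\end{theorem}

Conjecture 1 of \cite{GLS2} predicts that if a truncation of the mixed model percolates, then all words are seen in a possibly larger truncation. As the discussion preceding it indicates, the hypothesis must refer to both letters; otherwise the nearest-neighbor square lattice is a counterexample. Theorem \ref{t:threshold} proves the conjecture whenever both letters are supercritical, and shows that $K$ need not be enlarged. We do not decide the single value $q=s_c(K)$. A positive probability there would force an infinite cluster at criticality, which we do not expect.

The last ingredient is a bound on the threshold that involves only the partial sums of the sequence.

\begin{theorem}\label{t:bound}
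For every $K$, we have $s_c(K)\le 2\cdot10^6\big(\eps\sum_{i\le K}p_i\big)^{-1/2}$.
\end{theorem}

Hence all words are seen with positive probability whenever $\eps q^2\sum_{i\le K}p_i>4\cdot10^{12}$. The proof of Theorem \ref{t:bound} does not use \cite{HST}. It goes through an oriented model (Proposition \ref{p:oriented}), and so it also answers, in one space dimension, the oriented truncation question that was treated in \cite{ELV} for two or more.

Section \ref{s:threshold} proves Theorem \ref{t:threshold}, assuming two lemmas that are established in Sections \ref{s:monotone} and \ref{s:start}. Theorem \ref{t:bound} is proved in Section \ref{s:bound} and Theorem \ref{t:main} in Section \ref{s:main}.

\section{Proof of Theorem \ref{t:threshold}}\label{s:threshold}

If $q<s_c(K)$, the constant word made of the rarer letter is almost surely not seen. From now until the end of Section \ref{s:start}, we assume $q>s_c(K)$.

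\subsection{Proof overview}

The arguments of \cite{NTT,GLS1,GLS2} show that a given word fails at scale $n$ with probability exponentially small in $n$, and then sum over exponentially many words. A thick slab or a large degree is needed to make the first rate exceed the second. Neither is available here. Instead, we use the position in the word, which we call \emph{time}, as an extra dimension.

\noindent\textbf{Part I.} For one fixed word, we define a local event that lets the word pass through a block, and show that it is very likely (Section \ref{s:exploration}).

\noindent\textbf{Part II.} By making detours, the path can be made to arrive within a prescribed window of time. The places where it can be during one window then form a two-dimensional set (Section \ref{s:time}).

\noindent\textbf{Part III.} We take a union bound over the letters of a single window. It shows that, in a large box, no word spoils more than a fixed number $m$ of places per window. A planar set of size $m^2$ has at least $m$ neighbors, so the losses are always recovered (Section \ref{s:conclusion}). This isoperimetric step is borrowed from pursuit games on grids \cite{BKNS,AGP}.

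\noindent\textbf{Part IV.} A fixed configuration on two rows starts the process from a single site (Section \ref{s:start}).

\subsection{The renormalization}

Let $I=\{i\le K:p_i>0\}$, and let $G$ consist of the vertical edges and the horizontal edges with length in $I$. If $|I|\le1$, the components of $G$ are lines or square lattices, and $s_c(K)\ge1/2\ge q$. Hence $|I|\ge2$. Passing to the component of the origin and rescaling, we may assume that $\gcd I=1$ and $K=\max I$. Distances are measured in the supremum norm, and $B_k(x)=x+[-k,k]^2$. The positive constants $c,C$ may change from line to line, and never depend on the word or on the scale $r$ below.

Attach independent uniform variables $U_e,V_x\in[0,1]$ to the edges and sites of $G$, and write $p_e$ for the probability that $e$ is open. We realize the model by declaring $e$ open if $U_e\le p_e$, and setting $\eta(x)=1$ if and only if $V_x\le p$. For $\lambda\in(0,1]$, call $e$ \textbf{$\lambda$-open} if $U_e\le\lambda p_e$, and call $x$ \textbf{$\lambda$-open} if $V_x\le\lambda q$. For $v\in\Lambda\subset\Z^2$, let $C_\lambda(v,\Lambda)$ be the set of sites reached from $v$ by paths in $\Lambda$ whose edges, and whose sites other than $v$, are $\lambda$-open.

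Let $r$ be a large integer and $L=r^8$. The \textbf{blocks} are the squares
$$\Lambda_z=Lz+\{0,\dots,L-1\}^2,\qquad z\in\Z\times\Z_+ .$$
A cluster of $v$ is \textbf{large} if it contains a site at distance at least $r^2$ from $v$. All that we need from ordinary percolation is the next lemma, which is proved in Section \ref{s:monotone}.

\begin{lemma}\label{l:monotone}
There are $\lambda<1$ and $c>0$ such that the following hold for all large $r$.
\begin{itemize}
\item[(a)] If $H$ is a closed half-plane bounded by a horizontal or vertical line through $v$, then $C_\lambda(v,H)$ is large with probability at least $cr^{-4}$.
\item[(b)] If $\Lambda$ is a block, $v\in\Lambda$, and $J\subset\Lambda$ is a horizontal or vertical segment of $r^2$ sites, then
$$\PP\big(C_\lambda(v,\Lambda)\text{ is large and }C_1(v,\Lambda)\cap J=\emptyset\big)\le e^{-cr}.$$
\end{itemize}
\end{lemma}

We fix this value of $\lambda$.

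\subsection{The exploration processes}\label{s:exploration}

Fix a word $\xi$. A \textbf{link} from $(v,t)$ to $(v',t')$ is a self-avoiding path $v=v_t,\dots,v_{t'}=v'$ of open edges with $\eta(v_n)=\xi_n$ for $t<n\le t'$.

Given a site $v$ of a block $\Lambda$ and a time $t$, we grow a tree in $\Lambda$ by a two-level version of Wierman's coupling \cite{W} (see also \cite{NTT}). Initially the tree is $\{v\}$, only $v$ is touched, and $t(v)=t$. There are two phases, with levels $\lambda'=\lambda$ and then $\lambda'=1$. In each, repeat the following step as long as possible.

\begin{quote}
Using a fixed ordering, choose an untouched site $y\in\Lambda$ joined by a $\lambda'$-open edge to a site $x$ of the tree. Declare $y$ touched, with parent $x$ and time $t(y)=t(x)+1$. Put $\widetilde V_y=V_y$ if $\xi_{t(y)}=1$, and $\widetilde V_y=1-V_y$ otherwise. Add $y$ to the tree if $\widetilde V_y\le\lambda'q$.
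\end{quote}

\noindent Between the phases, add to the tree all touched sites with $\widetilde V_y\le q$.

Almost surely, $\widetilde V_y\le q$ implies $\eta(y)=\xi_{t(y)}$. So the path in the tree from $v$ to $y$ is a link from $(v,t)$ to $(y,t(y))$. Put $\widetilde V_y=V_y$ for all remaining sites. Each decision to reflect $V_y$ is made before $V_y$ is examined, so $(U,\widetilde V)$ has the same law as $(U,V)$. Consequently, the vertex sets of the tree after the two phases have the joint law of $C_\lambda(v,\Lambda)$ and $C_1(v,\Lambda)$.

Call $(v,t)$ \textbf{alive} if the tree is large after the first phase. This depends only on the letters $\xi_{t+1},\dots,\xi_{t+L^2}$ and on the variables inside $\Lambda\cap B_{r^2+K}(v)$ other than $V_v$.

\begin{lemma}\label{l:entry}
Let $\Lambda$ be a block and $e\in\{(0,1),(K,0),(-K,0)\}$. Let $u_1,\dots,u_{r^5}\notin\Lambda$ be sites at mutual distance at least $3r^2$, such that each $v_i=u_i+e$ lies in $\Lambda$, at distance at least $2r^2$ from the two sides parallel to $e$. Let $t_1,\dots,t_{r^5}$ be any times. With probability at least $1-e^{-cr}$, there is an $i$ such that $\{u_i,v_i\}$ is open, $\eta(v_i)=\xi_{t_i+1}$, and $(v_i,t_i+1)$ is alive.
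\end{lemma}

\begin{proof}
Let $H_i=\{x:(x-v_i)\cdot e\ge0\}$. Since $H_i\cap B_{r^2+K}(v_i)\subset\Lambda$, Lemma \ref{l:monotone}(a) shows that $(v_i,t_i+1)$ is alive with probability at least $cr^{-4}$. The three conditions are independent of each other, and independent for different $i$. The probability of failure is thus at most $(1-cr^{-4})^{r^5}$.
\end{proof}

To enter the blocks from below we need one more notion. Fix $i_1<i_2$ in $I$, and let
$$d=i_2-i_1,\qquad f(x)=\lfloor x/d\rfloor \bmod 2 .$$
Then $f(x+i_1)\ne f(x+i_2)$ and $f(x-i_1)\ne f(x-i_2)$ for all $x\in\Z$. So, given $g\in\{f,1-f\}$, a direction, a position $x_t$ and a time $t$, there is a unique sequence $x_t,x_{t+1},\dots$ that moves in that direction by steps $i_1$ or $i_2$ and has $g(x_n)=\xi_n$ for $n>t$. We call it a \textbf{track}.

\begin{definition}
The block $\Lambda_z$ is \textbf{good at time} $t$ if the following hold.
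\begin{itemize}
\item[G1.] Let $v\in\Lambda_z$ with $(v,t)$ alive, and let $\Lambda'$ be the left, right or upper neighbor of $\Lambda_z$. Then there is a link from $(v,t)$ to an alive pair $(v',t')$ with $v'\in\Lambda'$, all of whose sites except $v'$ lie in $\Lambda_z$.
\item[G2.] Suppose $z_2=0$, and consider a track that starts at time $t$ in one of the first $K$ columns of $\Lambda_z$, counted from either side, and moves towards the opposite side. Then for some $n\ge t$ the site $v=(x_n,0)$ is in $\Lambda_z$, the edge from $(x_n,-1)$ to $v$ is open, $\eta(v)=\xi_{n+1}$, and $(v,n+1)$ is alive.
\end{itemize}
\end{definition}

In G1 we have $t<t'\le t+L^2$, and in G2 we have $n<t+L$. Goodness depends on the word and the time only through $(\xi_{t+1},\dots,\xi_{t+2L^2})$. It involves only the sites of $\Lambda_z$ and its three neighbors, and the edges incident to these sites.

\begin{lemma}\label{l:good}
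For large $r$ and all $\xi,z,t$, the block $\Lambda_z$ is good at time $t$ with probability at least $1-e^{-cr}$.
\end{lemma}

\begin{proof}
Fix $v$ and $\Lambda'$ as in G1. In the row or column of $\Lambda_z$ next to $\Lambda'$, choose $r^5$ segments of $r^2$ sites, at distance at least $3r^2$ from each other and from the corners. By Lemma \ref{l:monotone}(b), except with probability $r^5e^{-cr}$, either $(v,t)$ is not alive or the final tree contains a site $u_i$ of each segment. In the second case, condition on the variables inside $\Lambda_z$ and apply Lemma \ref{l:entry} to $\Lambda'$, with $t_i=t(u_i)$. A union bound over the $3L^2$ choices of $v$ and $\Lambda'$ gives G1.

For G2, there are $4K$ tracks to consider. Each is deterministic and passes under the whole block with steps at most $K$, so Lemma \ref{l:entry} applies to $r^5$ of the sites $(x_n,-1)$.
\end{proof}

\subsection{Control of the reading time}\label{s:time}

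Put
$$M=9L^2,\qquad \tau=8ML^2,\qquad m=25\tau .$$
We shall read all words from the site $o=(0,-2)$. We refer to the elements $Z\in\Z\times\Z_+$ as \textbf{coarse sites}, with $Z$ standing for the block $\Lambda_{MZ}$. For the word $\xi$ and $j\ge0$, we say that
\begin{itemize}
\item $Z$ is \textbf{$j$-bad} if some block $\Lambda_z$ with $z\in MZ+[-2M,2M]\times[0,4M]$ fails to be good at some time in $[j\tau,(j+2)\tau)$;
\item $Z$ is \textbf{$j$-reached} if there is a link from $(o,0)$ to an alive pair $(v,t)$, with $v\in\Lambda_{MZ}$ and $t\in[j\tau,(j+1)\tau)$, whose other sites lie in $\{x_2\ge-2\}$ and strictly below $\Lambda_{MZ}$.
\end{itemize}
By Lemma \ref{l:good}, $Z$ is $j$-bad with probability at most $e^{-cr}$. This event depends on $\xi$ and $j$ only through the string $(\xi_{j\tau+1},\dots,\xi_{(j+3)\tau})$. For a fixed string, coarse sites at mutual distance at least 5 are bad independently.

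\begin{lemma}\label{l:time}
If $Z$ is $j$-reached and not $j$-bad, then $Z+e$ is $(j+1)$-reached for every $e\in\{-2,\dots,2\}\times\{2,3,4\}$.
\end{lemma}

\begin{proof}
By G1, we can extend the link along any self-avoiding path of blocks that steps left, right or up, provided it stays in the region and the time interval in the definition of $j$-bad. Each step takes between 1 and $L^2$ units of time.

Start at $MZ$ and sweep the square $MZ+[0,M-1]^2$ row by row, in alternating directions. The full sweep has $M^2-1\ge\tau$ steps, so at some point the time becomes at least $(j+1)\tau$. Stop at the first such block. The time is then less than $(j+1)\tau+L^2$.

Now go straight up to the row of blocks $M(Z_2+e_2)-1$, which lies above the square. Move horizontally to the column $M(Z_1+e_1)$, and step up once. This takes at most $7M$ further steps and visits no block twice. The final time is less than $(j+1)\tau+(7M+1)L^2\le(j+2)\tau$.
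\end{proof}

The following lemma, proved in Section \ref{s:start}, provides the initial condition.

\begin{lemma}\label{l:start}
For large $r$ there are integers $j_0$ and $k$, with $m^2\le k\le r^C$, and an event $\mathcal E$ of positive probability, determined by the sites and edges inside $\Z\times\{-2,-1\}$, with the following property. On $\mathcal E$, for every word, the box $Q=[-k,k]\times[0,2k]$ contains $m^2+m$ coarse sites each of which is $j_0$-reached or $j_0$-bad.
\end{lemma}

\subsection{Proof conclusion}\label{s:conclusion}

We use the standard contour bound for the oriented lattice $\mathcal L$ with sites $(j,\ell)\in\Z\times\Z_+$, $j+\ell$ even, and bonds $(j,\ell)\to(j\pm1,\ell+1)$.

\begin{lemma}\label{l:contour}
Suppose that each finite set $F$ of bonds of $\mathcal L$ is entirely closed with probability at most $100^{-|F|}$. Then with probability at least $1/2$ an infinite oriented path from $(0,0)$ avoids the closed bonds.
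\end{lemma}

\begin{proof}
If the set of sites reachable from $(0,0)$ is finite, its outer boundary is a dual circuit around $(0,0)$, of some length $2n\ge4$. Exactly $n$ of its edges cross bonds pointing outwards, and these bonds are closed. There are at most $2n\,9^n$ such circuits, and $\sum_{n\ge2}2n(9/100)^n<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
For a coarse site $Y$, call the box $Y+Q$ \textbf{safe} if, for every word and every $j$, it contains fewer than $m$ coarse sites that are $j$-bad. Among any $m=25\tau$ coarse sites, some $\tau$ are at mutual distance at least 5. There are only $2^{3\tau}$ strings to consider, and $|Q|$ is polynomial in $r$. Hence, for large $r$,
\begin{equation}\label{e:safe}
\PP(Y+Q\text{ is not safe})\le 2^{3\tau}\big(|Q|e^{-cr}\big)^{\tau}\le e^{-\tau}.
\end{equation}

Close the bond $(j,\ell)\to(j\pm1,\ell+1)$ of $\mathcal L$ if one of the boxes
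$$k(j,3\ell)+n(\pm1,3)+Q,\qquad 0\le n\le k,$$
is not safe. By \eqref{e:safe}, this has probability at most $(k+1)e^{-\tau}$, which tends to zero as $r\to\infty$. The range of dependence between bonds is bounded by an absolute constant, so Lemma \ref{l:contour} applies for large $r$. Therefore, with probability at least $1/2$, there is a sequence $Y_0=0,Y_1,\dots$ with increments $(\pm1,3)$ such that every $Y_n+Q$ is safe. This event is independent of $\mathcal E$. Suppose that both occur, and let $\xi$ be any word.

We claim that each $Y_n+Q$ contains a set $A_n$ of $m^2$ coarse sites that are $(j_0+n)$-reached and not $(j_0+n)$-bad. For $n=0$, this follows from Lemma \ref{l:start} and the safety of $Q$. Given $A_n$, let $A=A_n-Y_n\subset Q$, and let $A^+$ consist of $A$ and its nearest neighbors in $Q$. The set $A$ meets at least $m$ rows or at least $m$ columns of $Q$. It fills none of them, because $2k+1>m^2$. Hence $|A^+|\ge m^2+m$. By Lemma \ref{l:time}, all sites of $Y_{n+1}+A^+$ are $(j_0+n+1)$-reached. Fewer than $m$ of them are $(j_0+n+1)$-bad, so we can choose $A_{n+1}$.

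Thus arbitrarily long initial segments of $\xi$ are read along self-avoiding paths from $o$ in $\{x_2\ge-2\}$. Since $G$ is locally finite, $\xi$ is seen from $o$ in this half-plane. The event that we have used does not depend on $\xi$, and a translation completes the proof.
\end{proof}

\section{Proof of Lemma \ref{l:monotone}}\label{s:monotone}

This is a finite-size statement of a familiar kind, but we need it for a mixed site-bond model, so we include a proof. It uses sprinkling as in \cite{GM}, and glues paths by uniqueness as in \cite{DST,MT}. In this section a path is $\lambda$-open if all its sites and edges are. Auxiliary notation is local to the section.

Choose $\lambda_0<1$ with $\lambda_0^2q>s_c(K)$, and fix $\lambda\in(\lambda_0,1)$. Keeping sites with probability $\lambda_0^2q$ and edges with probability $p_e$ produces an infinite cluster. On any locally finite graph, bond percolation with parameter $\lambda_0$ percolates if site percolation does (see \cite[Section 1.6]{G}). Transferring one factor $\lambda_0$ from the sites to the edges, we see that infinite $\lambda_0$-open paths exist.

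\begin{proof}[Proof of part (a)]
With probability bounded below, a $\lambda$-open path runs from $0$ to the complement of $B_{2r^2}(0)$ inside $B_{2r^2+K}(0)$. Take a site $x$ of this path that is extreme in the relevant direction, so that the path lies in $H+x-v$. Then $C_\lambda(x,H+x-v)$ is large. There are $O(r^4)$ possible sites $x$, and the claim follows by translation invariance.
\end{proof}

\subsection{Sprinkling and connections between boxes}

Let $R$ be a rectangle of width at least $2K$. Two sites of $R$ at distance at most $\ell$ are joined in $R$ by a path of $G$ of length at most $C(\ell)$. Indeed, write their horizontal displacement as a bounded sum of elements of $\pm I$, and while steps of both signs remain, take one that points towards the farther side of $R$.

Let $\lambda'<\lambda''\le1$. Given the configuration at level $\lambda'$, the sites and edges of $G$ are $\lambda''$-open independently, with probabilities bounded below. Trying disjoint short paths, we obtain the following.

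\begin{itemize}
\item[(S)] Let $X,X'\subset R$ be determined by the configuration at level $\lambda'$, and suppose that $N$ sites of $X$ are within distance $\ell$ of $X'$. Then, with conditional probability at least $1-e^{-cN}$, a $\lambda''$-open path in $R$ joins $X$ to $X'$. Here $c$ depends only on $\ell,\lambda',\lambda''$ and the model.
\end{itemize}

Write $R(a,b)=[-a,a]\times[-b,b]$.

\begin{lemma}\label{l:boxes}
For every $\delta>0$ there is $k$ with the following property. For every $n$ there are $a,b\ge n$ such that, for each $y\in\{(a,0),(0,b)\}$, with probability at least $1-\delta$ a $\lambda$-open path in $R(5a,5b)$ joins $B_{k+K}(0)$ to $B_{k+K}(y)$.
\end{lemma}

\begin{proof}
Until the last paragraph, open means $\lambda_0$-open. Let $\alpha^4$ be the probability that no infinite open path starts in $B_k(0)$. Then $0<\alpha<1$, and $\alpha\to0$ as $k\to\infty$. We may assume $n>2(k+K)$.

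Let $\mathsf H(a,b)$ be the event that an open path from $B_k(0)$ first leaves $R(a,b)$ through its right side, and define $\mathsf V(a,b)$ in the same way with the top side. By symmetry and the Harris--FKG inequality,
$$\PP(\mathsf H(a,b)^c)\,\PP(\mathsf V(a,b)^c)\le\alpha^2 .$$
Strips do not percolate, so $\PP(\mathsf V(a,b))\to0$ as $b\to\infty$ and $\PP(\mathsf H(a,b))\to0$ as $a\to\infty$. We may therefore choose $b\ge n$ with $\PP(\mathsf H(n,b)^c)\le\alpha$, and then the largest $a\ge n$ with $\PP(\mathsf H(a,b)^c)\le\alpha$. By maximality, $\PP(\mathsf V(a+1,b)^c)\le\alpha$.

Let $S$ consist of $B_k(0)$ and all sites joined to it by open paths in $R(2a,2b)$. With probability at least $1-2\alpha$, the set $S$ meets both $\{x_1\ge a\}$ and $\{x_2\ge b\}$. Fix such a value of $S$. If it meets $B_{k+K}(y)$ we are done, so assume that it does not. There is a polygonal curve $\Gamma$, with vertices in $S$ and axis-parallel steps of length at most $K$, that meets both the horizontal and the vertical line through $y$. Its four images under the reflections in these lines lie in $y+R(3a,3b)$, and together they surround $B_k(y)$.

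Let $\mathcal N$ be the set of sites within distance $K$ of $S$, and let $R'=y+R(4a,4b)$. Every infinite path from $B_k(y)$ visits one of the four images of $\mathcal N$ before leaving $R'$. Regarding $\mathcal N$ as a deterministic set, symmetry and the Harris--FKG inequality give
\begin{equation}\label{e:reflect}
\PP(\text{no open path in $R'$ joins $B_k(y)$ to $\mathcal N$})\le\alpha .
\end{equation}
Let $X$ be the set of $x\in\mathcal N$ that end a path in $R'$ from $B_k(y)$ whose edges are open, and whose other sites are open and outside $\mathcal N$. The set $X$ does not depend on the sites of $\mathcal N$ or on the edges inside $\mathcal N$. If all its sites are closed, the event in \eqref{e:reflect} occurs. Hence $\EE(1-q)^{|X|}\le\alpha$, and so
$$\PP(|X|<N)\le\alpha(1-q)^{-N}.$$
The event that $S$ takes the fixed value depends only on the sites and edges inside $\mathcal N$. So the same bound holds conditionally on it.

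If $|X|\ge N$, then by (S) a $\lambda$-open path in $R'$ joins $X$ to $S$, except with probability $e^{-cN}$. This connects $B_k(y)$ to $B_k(0)$. The total probability of failure is at most $2\alpha+\alpha(1-q)^{-N}+e^{-cN}$, where $c$ does not depend on $k,a,b$. Choose $N$ large, and then $k$.
\end{proof}

\subsection{Crossings of a block}

\begin{proof}[Proof of part (b)]
Fix $\delta>0$ with $8(5\delta)^{1/121}\le e^{-1}$. Take $k$ from Lemma \ref{l:boxes} and put $k'=k+K$. The infinite $\lambda$-open cluster is unique, by the Burton--Keane argument \cite{BuK}. So there is $n'$ such that the following event $\mathsf U(x)$ has probability at least $1-\delta$: any two sites of $B_{k'}(x)$ that are joined by $\lambda$-open paths to the complement of $B_{n'}(x)$ are joined to each other in $B_{n'}(x)$. Take $a,b>n'+k'$ from Lemma \ref{l:boxes}.

Call a point $x$ of the grid $a\Z\times b\Z$ \emph{sound} if $\mathsf U(x)$ holds and, for each of its four grid neighbors $x'$, a $\lambda$-open path in $x+R(5a,5b)$ joins $B_{k'}(x)$ to $B_{k'}(x')$. This has probability at least $1-5\delta$. Points that are at least 11 grid steps apart are sound independently.

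Let $\Lambda^*$ be the rectangle of grid points $x$ with $x+R(5a,5b)\subset\Lambda$. It comes within bounded distance of every site of $\Lambda$. Consider a strip of $r$ consecutive rows or columns of $\Lambda^*$. If no path of sound points crosses it lengthwise, there is a self-avoiding path of $r$ unsound points, with diagonal steps allowed, starting on one of its long sides. This has probability at most $L\,8^r(5\delta)^{r/121}\le Le^{-r}$. So, except with probability $2L^2e^{-r}$, all these strips are crossed.

Suppose that they are. Each horizontal crossing meets each vertical one. By the events $\mathsf U(x)$, a single $\lambda$-open cluster $\mathcal K$ of $\Lambda$ therefore comes within distance $k'$ of every point of every crossing.

Let $X\subset\Lambda$ be the vertex set of a polygonal curve with steps of length at most $K$ and diameter at least $r^2-1$. The curve traverses at least $cr$ disjoint strips. In each one it meets the crossing, prolonged to the boundary of $\Lambda$ by two segments of bounded length. Hence at least $cr$ sites of $X$ are within bounded distance of $\mathcal K$.

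This applies to $J$ and, if $C_\lambda(v,\Lambda)$ is large, to a path in that cluster. By (S) with levels $\lambda$ and 1, both are joined to $\mathcal K$ by 1-open paths in $\Lambda$, except with probability $2e^{-cr}$. Then $C_1(v,\Lambda)$ meets $J$.
\end{proof}

\section{Proof of Lemma \ref{l:start}}\label{s:start}

Put $N=m^2+m$ and $\Delta=dML$. Let $T=j_0\tau$ be the least multiple of $\tau$ that is at least $(K+2)(N\Delta+\tau)$, and let $k=K(T+\tau)$. Then $m^2\le k\le r^C$. Let $\mathcal E$ be the event that, inside $[-k,k]\times\{-2,-1\}$, all edges of $G$ are open and
$$\eta(x,-2)=f(x),\qquad
\eta(x,-1)=\begin{cases}f(x)&\text{if }x>0,\\ 1-f(x)&\text{if }x\le0.\end{cases}$$
It has positive probability. Assume that it occurs, and fix a word $\xi$.

Let $(x^+_t)$ and $(x^-_t)$ be the rightward and leftward tracks with $g=f$ that start from 0 at time 0. Both read $\xi$ along the row $-2$, starting from $o$. For each of the $N$ times
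$$t\in\{T-\Delta,\,T-2\Delta,\dots,T-N\Delta\}$$
we define a \emph{runner}. If $\xi_{t+1}=\xi_t$, the runner follows $x^+$ until time $t$. Otherwise it follows $x^-$. It then steps up to the row $-1$, where in both cases it finds the letter $\xi_{t+1}$. From there it follows the track along the row $-1$ in the direction of $0$.

When it steps up, the runner is at distance at least $T-N\Delta$ from $0$. Up to time $T+\tau$ it travels at most $K(N\Delta+\tau)<T-N\Delta$. So it stays on its own side of $0$, and its path is a link from $(o,0)$.

We claim that two runners on the same side are at least $ML$ apart at time $T$. Say that they are on the right and step up after times $t<t'$. At time $t'+1$, their positions satisfy $y\le x^+_t$ and $y'=x^+_{t'}\ge x^+_t+\Delta$. Every step is congruent to $\pm i_1$ modulo $d$, and $d$ divides $t'-t$. Hence $y\equiv x_t^+\equiv y'\pmod d$. Also $f(y)=f(y')=\xi_{t'+1}$, so $y\equiv y'\pmod{2d}$. Since $f$ has period $2d$, the two runners take identical steps from then on. This proves the claim, and the left side is treated in the same way.

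Assign to each runner the first block of the form $\Lambda_{(MZ_1,0)}$ that lies entirely ahead of its position at time $T$. The runner passes under this block between the times $T$ and $T+(M+1)L<T+\tau$. By the claim, and since the runners do not change sides, we obtain $N$ distinct coarse sites $(Z_1,0)$, all in $Q$. If one of them is not $j_0$-bad, then G2 applies at the time when its runner first comes under the block, and shows that it is $j_0$-reached. \qed

\section{Proof of Theorem \ref{t:bound}}\label{s:bound}

The notation of this section is independent of the preceding ones. We derive the theorem from an oriented statement.

\begin{proposition}\label{p:oriented}
Let $\mu$ be a symmetric, finitely supported probability measure on $\Z$, let $D>0$ satisfy $D\mu(x)\le1$ for all $x$, and let $\sigma\in(0,1]$. In $\Z\times\Z_+$, open each node with probability $\sigma$ and each bond $(x,t)\to(y,t+1)$ with probability $D\mu(y-x)$, independently. If $\sigma D\ge10^{12}$, then an infinite open oriented path exists with positive probability.
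\end{proposition}

The condition is optimal up to the constant, since there is no such path when $\sigma D<1$. The proof counts intersections of oriented paths, as in \cite{CD,B}. In one space dimension this works only up to a finite time, determined by $\mu$. At that time we renormalize, using as blocks the almost-periods of a convolution power of $\mu$. Sets of this kind come from additive combinatorics; see \cite{CS} and especially Tao's work on measures of polynomial growth \cite{T}.

\subsection{The choice of scale}

Let $R=1000$. Put $\pi_1=1/D$, and $\pi_t=\max_x\mu^{*t}(x)$ for $t\ge2$. This sequence is non-increasing.

\begin{lemma}\label{l:scale}
Suppose $D>2$. There are $T\in\N$ and a finite symmetric set $P\subset\Z$, with $0\in P$ and $h=\max P\ge1$, such that
$$\sum_{t=1}^T\pi_t\le\frac{5R}{D}
\qquad\text{and}\qquad
\mu^{*T}(P\pm h-x)\ge\frac1{4R^2}\quad\text{for all }x\in P.$$
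\end{lemma}

\begin{proof}
Let $u_n=\mu^{*2n}(0)=\|\mu^{*n}\|_2^2$. By the Cauchy--Schwarz inequality, $u_n=\pi_{2n}$, and $u_n\ge c(\mu)/n$ because $\mu^{*n}$ is supported on $O(n)$ points. So there is a least $n\in\{1,R,R^2,\dots\}$ with $u_{Rn}\ge R^{-2}u_n$. Put $N=Rn$ and $T=2N$. By minimality, $u_{R^j}\le R^{-2j}/D$ whenever $R^j\le n$. Therefore
$$\sum_{t=1}^T\pi_t\le\frac1D+\sum_{j:\,R^j\le n}2R^{j+1}u_{R^j}\le\frac{5R}D .$$

Let $\phi=\mu^{*N}/\sqrt{u_N}$ and $\rho(x)=\|\phi-\phi(\cdot-x)\|_2$. The function $\rho$ is even and subadditive, and
\begin{equation}\label{e:rho}
\rho(x)^2=2-2\mu^{*T}(x)/u_N .
\end{equation}
Let $P=\{x:\rho(x)\le1/3\}$. This set is finite and symmetric, and contains $0$.

Since $u_t=\int_0^1\hat\mu(\theta)^{2t}\,d\theta$ with $\hat\mu$ real, H\"older's inequality gives $u_N\le u_n^{1/R}u_{N+n}^{1-1/R}$. Hence
$$u_{N+n}/u_N\ge(u_N/u_n)^{1/(R-1)}\ge R^{-2/(R-1)}\ge35/36 .$$
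If $X$ has law $\mu^{*2n}$, then \eqref{e:rho} yields $\EE\rho(X)^2=2-2u_{N+n}/u_N\le1/18$. By Markov's inequality, $\mu^{*2n}(P)\ge1/2$. Thus $|P|\ge1/(2u_n)\ge D/2>1$, and in particular $h\ge1$.

Finally, for $x,y\in P$ we have $\rho(y\pm h-x)\le1$. By \eqref{e:rho},
$$\mu^{*T}(y\pm h-x)\ge u_N/2\ge u_n/(2R^2).$$
Summing over $y\in P$ completes the proof.
\end{proof}

\subsection{Comparison with oriented percolation}

We use Janson's inequality \cite[Theorem 2.18]{JLR}. Let the elements of a finite set be open independently, and let $X$ count the entirely open members of a family of subsets. Then $\PP(X=0)\le\exp(-(\EE X)^2/\overline\Delta)$. Here $\overline\Delta$ is the sum, over ordered pairs of intersecting members, equal pairs included, of the probability that both are entirely open.

\begin{proof}[Proof of Proposition \ref{p:oriented}]
Call a path open if its bonds, and its nodes other than the first, are open. Let $P_j=P+jh$. A site $(j,\ell)$ of $\mathcal L$ is \emph{occupied} if an open path joins $(0,0)$ to $P_j\times\{\ell T\}$. In that case let $(x_{j,\ell},\ell T)$ be the leftmost endpoint of such a path. Close the bond $(j,\ell)\to(j\pm1,\ell+1)$ if $(j,\ell)$ is occupied and no open path joins $(x_{j,\ell},\ell T)$ to $P_{j\pm1}\times\{(\ell+1)T\}$. Since $(0,0)$ is occupied, it suffices to verify the hypothesis of Lemma \ref{l:contour}. By conditioning level by level, it is enough to show the following: given the configuration up to time $\ell T$, any set $F$ of bonds leaving occupied sites of level $\ell$ is entirely closed with probability at most $100^{-|F|}$.

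Shift the time $\ell T$ to $0$. Each $e\in F$ has a source $x_e\in P_j$ and a target $B_e=P_{j\pm1}$. The indices of the targets have the same parity, each target belongs to at most two bonds, and $P_j\cap P_{j'}=\emptyset$ for $|j-j'|\ge4$. So there is $F'\subset F$ with $|F'|\ge|F|/4$ and disjoint targets.

Let $\Gamma$ be the family of paths $\gamma=(\gamma_0,\dots,\gamma_T)$ with $\gamma_0=x_e$ and $\gamma_T\in B_e$ for some $e\in F'$. Let $X$ count the open ones. Lemma \ref{l:scale} gives
$$\EE X=(\sigma D)^T\sum_{e\in F'}\mu^{*T}(B_e-x_e)\ge(\sigma D)^T\frac{|F|}{16R^2}.$$

Fix $\gamma\in\Gamma$. For $\gamma'\in\Gamma$, the quantity $(\sigma D)^{-T}\PP(\gamma'\text{ open}\mid\gamma\text{ open})$ is a product with three kinds of factors: $1/\sigma$ for each common node at a time in $[1,T]$, $1/D$ for each common bond, and $\mu(\gamma'_t-\gamma'_{t-1})$ for each other bond of $\gamma'$. We sum it over the paths $\gamma'$ that meet $\gamma$ in $[1,T]$ exactly at the times $t_1<\dots<t_k$, where $k\ge1$. Put $t_0=0$, and first fix the bond $e'\in F'$ to which $\gamma'$ belongs.

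The piece of $\gamma'$ between the times $t_{i-1}$ and $t_i$ has prescribed endpoints. Together with its last node, it contributes at most $\pi_{t_i-t_{i-1}}/\sigma$. This includes the case of a common bond, because $\pi_1=1/D$. The piece after $t_k$ contributes at most $\mu^{*(T-t_k)}(B_{e'}-\gamma_{t_k})$. Since the targets are disjoint, these last factors have sum at most 1 over $e'\in F'$.

Let $\kappa=5R/(\sigma D)\le1/2$. Summing over $k$, the times and $\gamma$, and using Lemma \ref{l:scale}, we obtain
$$\overline\Delta\le(\sigma D)^T\,\EE X\sum_{k\ge1}\kappa^k\le2\kappa(\sigma D)^T\,\EE X .$$
If $F$ is entirely closed, then $X=0$. By Janson's inequality, this has probability at most
$$\exp\Big(-\frac{|F|}{32R^2\kappa}\Big)=\exp\Big(-\frac{\sigma D\,|F|}{160R^3}\Big)\le100^{-|F|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
Let $D=\sum_{i\le K}p_i$ and $s=2\cdot10^6(\eps D)^{-1/2}$. We may assume $s\le1$. Give each site two independent coins with success probability $s/2$. Give each horizontal edge of length $i\le K$ two independent coins with success probability $p_i/2$, one for each orientation. Retain a site, or open an edge, if one of its coins succeeds. The resulting configuration is dominated by the one in the definition of $s_c(K)$.

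For $t\ge1$, declare the node $(x,t)$ open if the second coin of the site $(x,t-1)$ succeeds, the first coin of the site $(x,t)$ succeeds, and the vertical edge between them is open. Declare the bond $(x,t)\to(y,t+1)$ open if the coin of the horizontal edge oriented from $(x,t)$ to $(y,t)$ succeeds. These events are independent. They form the model of Proposition \ref{p:oriented}, with $\sigma=\eps s^2/4$ and $\mu(\pm i)=p_i/(2D)$ for $1\le i\le K$. Here $\sigma D=10^{12}$. An infinite open oriented path gives an infinite path of open edges and retained sites, so $s_c(K)\le s$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Suppose that $\sum_ip_i=\infty$, and realize all truncations on the untruncated configuration. By Theorem \ref{t:bound}, there is $K_0$ with $q>s_c(K_0)$. Fix letters $a,b$. For $x\ge1$, let $E_x$ be the event that
\begin{itemize}
\item $\eta(x,0)=a$, $\eta(x,1)=b$, and the edge between these two sites is open;
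\item every word is seen from $(x,1)$ in the $K_0$-truncated model restricted to $\{x_2\ge1\}$.
\end{itemize}
The two conditions are independent, so Theorem \ref{t:threshold} shows that $\beta=\PP(E_x)>0$.

Put $D_n=\sum_{x\le n}p_x$ and $S_n=\sum_{x\le n}p_x\mathbf 1_{E_x}$. The events $E_x$ are translates of each other under a product measure. Hence for each $\delta>0$ there is $\ell$ such that their covariances are at most $\delta$ at distances greater than $\ell$. It follows that
$$\operatorname{Var}S_n\le(2\ell+1)D_n+\delta D_n^2 .$$
So $S_n/D_n\to\beta$ in probability. Since $S_n$ is non-decreasing, $S_n\to\infty$ almost surely.

The events $E_x$ do not involve the horizontal edges of the row $0$. Conditioning on them and applying the second Borel--Cantelli lemma, we find almost surely an $x$ such that $E_x$ occurs and the edge from the origin to $(x,0)$ is open. Every word that begins with $a,b$ is then seen from the origin in the $\max\{x,K_0\}$-truncated model. Taking the four choices of $(a,b)$, we conclude that almost surely $W_0=\Xi$ in some finite truncation. These events increase with $K$, so their probabilities tend to one.

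Now suppose that $\Sigma=2\eps+2\sum_ip_i<\infty$. By Jensen's inequality, with probability at least $(1-p)^\Sigma$ no open edge joins the origin to a site with the letter 1. Hence $\PP^K_{p,\eps}(W_0=\Xi)\le1-(1-p)^\Sigma$ for all $K$. Moreover, the expected number of self-avoiding open paths from the origin that read $n$ ones is at most $(p\Sigma)^n$. So the probability vanishes for all $K$ when $p<1/\Sigma$. \qed

\begin{thebibliography}{99}\small

\bibitem{AGP} H. Adams, L. Gibson and J. Pfaffinger, \emph{Lions and contamination, triangular grids, and Cheeger constants}, arXiv:2012.06702.

\bibitem{B} J. B\"aumler, \emph{Truncation of long-range percolation with non-summable interactions in dimensions $d\ge3$}, arXiv:2410.00303.

\bibitem{BK} I. Benjamini and H. Kesten, \emph{Percolation of arbitrary words in $\{0,1\}^{\N}$}, Ann. Probab. 23 (1995).

\bibitem{BKNS} P. Brass, K. D. Kim, H.-S. Na and C.-S. Shin, \emph{Escaping offline searchers and isoperimetric theorems}, Comput. Geom. 42 (2009).

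\bibitem{BuK} R. M. Burton and M. Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. 121 (1989).

\bibitem{CG} G. O. de Carvalho and P. A. Gomes, \emph{Phase transitions for percolation of words in one dimension}, arXiv:2609.05112.

\bibitem{CD} J. T. Cox and R. Durrett, \emph{Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas}, Math. Proc. Cambridge Philos. Soc. 93 (1983).

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010).

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, \emph{Absence of infinite cluster for critical Bernoulli percolation on slabs}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{ELV} A. C. D. van Enter, B. N. B. de Lima and D. Valesin, \emph{Truncated long-range percolation on oriented graphs}, J. Stat. Phys. 164 (2016).

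\bibitem{FLS} S. Friedli, B. N. B. de Lima and V. Sidoravicius, \emph{On long range percolation with heavy tails}, Electron. Comm. Probab. 9 (2004).

\bibitem{GLS1} P. A. Gomes, O. Lima and R. W. C. Silva, \emph{Percolation of words on the hypercubic lattice with one-dimensional long-range interactions}, arXiv:2202.13190.

\bibitem{GLS2} P. A. Gomes, O. Lima and R. W. C. Silva, \emph{Truncated long-range percolation of words on the square lattice}, arXiv:2412.19379.

\bibitem{G} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand, \emph{The supercritical phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A 430 (1990).

\bibitem{HST} I. Hartarsky, F. Severo and A. Teixeira, \emph{Weighted isoperimetry implies percolation}, arXiv:2609.07768.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

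\bibitem{KSZ} H. Kesten, V. Sidoravicius and Y. Zhang, \emph{Percolation of arbitrary words on the close-packed graph of $\Z^2$}, Electron. J. Probab. 6 (2001).

\bibitem{MT} S. Martineau and V. Tassion, \emph{Locality of percolation for abelian Cayley graphs}, Ann. Probab. 45 (2017).

\bibitem{MSV} M. Menshikov, V. Sidoravicius and M. Vachkovskaia, \emph{A note on two-dimensional truncated long-range percolation}, Adv. in Appl. Probab. 33 (2001).

\bibitem{NTT} P. Nolin, V. Tassion and A. Teixeira, \emph{No exceptional words for Bernoulli percolation}, J. Eur. Math. Soc. 25 (2023).

\bibitem{SSV} V. Sidoravicius, D. Surgailis and M. E. Vares, \emph{On the truncated anisotropic long-range percolation on $\Z^2$}, Stochastic Process. Appl. 81 (1999).

\bibitem{T} T. Tao, \emph{Inverse theorems for sets and measures of polynomial growth}, arXiv:1507.01276.

\bibitem{W} J. C. Wierman, \emph{AB percolation: a brief survey}, Banach Center Publ. 25 (1989).

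\end{thebibliography}

\end{document}
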